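\documentclass[12pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{booktabs,array}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ord}{\mathcal O}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\avg}[1]{\langle#1\rangle}
\newcommand{\fl}{\mathrm f}
\newcommand{\rk}{\mathrm{RK}}
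\newcommand{\id}{\mathrm{id}}
\newcommand{\Amat}{\mathsf A}
\newcommand{\cvec}{\mathbf c}
\newcommand{\evec}{\mathbf e}
\newcommand{\Gclass}{\mathscr G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sK}{\mathsf K}

\title{Maximal-canard threshold shifts under Runge--Kutta discretization:\\
the complete expansion and all order conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Runge--Kutta method displaces the parameter value at which a planar
fast--slow fold has a maximal canard.  For second-order methods and small
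steps, Lu identified the leading displacement, of size $h^2\eps^2$, and one
order condition that cancels it.  We determine the displacement up to an
exponentially small error, for every consistent method and throughout the
range $(1+h)^2\eps\ll1$.  It is given by a Gevrey series
\[
 \lambda_\rk-\lambda_\fl\sim\sum_{k\ge1}S_k(h)\,\eps^k,
\]
where $S_k$ is a polynomial of degree at most $2k-1$.

We then find the order conditions of this observable at every order.  The
series is $\ord(h^p)$ for all folds if and only if, on planar vector fields,
the method is conjugate to order $p$ to a time reparametrization of the flow.
For $p\le6$ this is equivalent to Butcher's effective order $p$.  For every
$p\ge7$ it is strictly weaker.  No $s$-stage method exceeds $p=2s$.

For classical order $p$, stage order $q$ and bounded steps, the series is
$\ord(h^p\eps^m)$, where $m=\lceil(p+q)/2\rceil$, increased by one when
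$p=q+2$.  This exponent is optimal for every pair $(p,q)$.  For matched
canards the exponential error disappears, so the order $p$ also holds as
$h\to0$ at fixed $\eps$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

At a canard point of a planar fast--slow system, an orbit can pass from the
attracting to the repelling branch of the critical curve only if a parameter
$\lambda$ is tuned with exponential precision.  A one-step method applied to
the system has canards of its own, at a different value of $\lambda$.  The
difference between the two values is the error with which a simulation
locates the transition.

Lu \cite{Lu} computed the first term of this error.  Let $\eps$ be the
singular parameter and $h$ the step in fast time.  For Runge--Kutta methods
of order at least two and small $h$ and $\eps$, Theorem~3.2 of \cite{Lu}
states that
\begin{equation}
 \label{eq:lu}
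 \lambda_\rk-\lambda_\fl
 =K_\theta h^2\eps^2+\ord(h^2\eps^{5/2})+\ord(\ee^{-c/\eps}).
\end{equation}
The coefficient $K_\theta$ is proportional to the chain-tree defect
$\beta_\theta=b^T\Amat\cvec-1/6$ of the tableau $\theta$.  It does not
involve the other third-order defect.  For a method of order three or more,
\eqref{eq:lu} gives only the bound $\ord(h^2\eps^{5/2})$.  It leaves open how
large the shift really is and which higher order conditions matter.

We first prove a complete law.  Put $\sigma=(1+h)^2\eps$.  For every
consistent method and all $h>0$ with $\sigma$ small,
\begin{equation}
 \label{eq:headline}
 \lambda_\rk-\lambda_\fl
 =\sum_{k<c/\sigma}S_k(h)\,\eps^k
  +\ord\Bigl(\frac{\ee^{-c'/\sigma}}{1+h}\Bigr),
\end{equation}
where $S_k$ is a polynomial of degree at most $2k-1$.  No half-integer power
of $\eps$ occurs, and the step may be as large as a small multiple of
$\eps^{-1/2}$.  The error cannot be improved, apart from the constant $c'$,
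because the canard values fill an interval of that size.

The central result concerns the power of $h$.  A threshold is unchanged by a
change of coordinates and by a change of time along orbits.  We prove that
these two invariances account for every cancellation that holds for all folds
and at all orders in $\eps$.  The conditions so obtained coincide with
Butcher's effective order conditions through order six.  In particular, the
chain-tree condition of \cite{Lu} is the condition for effective order three,
and it removes the $h^2$ term from every $S_k$.  The coincidence ends at order
seven: there are methods of effective order six whose threshold order is
arbitrarily high.

The power of $\eps$ is governed by the stage order.  For classical order $p$,
stage order $q$ and bounded $h$, the sum in \eqref{eq:headline} is
$\ord(h^p\eps^{m(p,q)})$, where
\begin{equation}
 \label{eq:exponent}
 m(p,q)=
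 \begin{cases}
  \lceil(p+q)/2\rceil,&p\ne q+2,\\
  q+2,&p=q+2.
 \end{cases}
\end{equation}
We show that this is attained for every $p\ge q\ge1$.  An individual method
can do better than its class.  The classical fourth-order method, for
example, has exponent exactly four.

As in \cite{Lu}, there are two ways to compare the map with the flow.  If the
two canards are chosen independently, the exponential term does not decay as
$h\to0$.  If their end points are matched, we obtain the expansion with no
exponential term.

The geometry of canards goes back to \cite{BCDD,DR}, and the Melnikov
integral used below is that of Krupa and Szmolyan \cite{KS}.  Gevrey
expansions of canard values are known for analytic flows \cite{CRSS}, and
there is a parallel theory for slow--fast maps and difference equations
\cite{Baesens,FS,ElRabih}.  For one fixed map, a Gevrey estimate is therefore
to be expected.  What \eqref{eq:headline} adds is uniformity from $h=0$ to
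$h\asymp\eps^{-1/2}$ and the polynomial dependence on $h$.  Engel, Kuehn,
Petrera and Suris \cite{EKPS} used the rescaled step $h\sqrt\eps$ to construct
maximal canards for Kahan's discretization of quadratic systems.  Engel and
Gottwald \cite{EG} studied the first modified equation of Euler's method at a
canard point.

Effective order is due to Butcher \cite{Butcher69}.  Its conditions are
counted in \cite{BSS} and listed through order five in
\cite[\S389]{Butcher} and \cite{HMKV}.  The coordinate and time changes that
we allow are aromatic series in the sense of \cite{MKV}.  The role of stage
order in singularly perturbed problems is familiar from \cite{HLR}.  The
fold class, the coefficient $K_\theta$, the divided normal coordinate and the
idea of matching are taken from \cite{Lu}, but our proofs do not rely on the
estimates of that paper.

Section~\ref{sec:setting} defines the observable, and
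Section~\ref{sec:results} states the results.  Section~\ref{sec:graphs}
proves the expansion.  Section~\ref{sec:response} introduces the response
functional, Section~\ref{sec:kernel} computes its kernel, and
Section~\ref{sec:powers} determines the powers of $\eps$.
Section~\ref{sec:matched} treats matched canards.
Section~\ref{sec:applications} collects examples, and
Section~\ref{sec:conclusion} lists what remains open.  Two finite
calculations are placed in the appendices.

\section{Folds and the numerical observable}
\label{sec:setting}

\subsection{The analytic fold class}

Give $x$ and $\lambda$ weight one, and give $y$ and $\eps$ weight two.

\begin{definition}[Folds]
 \label{def:fold}
A fold is a real analytic germ $F=(f,\eps g)$ of the form
\begin{equation}
 \label{eq:fold}
 f=x^2-y+Dx\lambda+D'\lambda^2+R_f,\qquad
 g=x-\lambda+R_g,\qquad D\ne-2,
\end{equation}
where $R_f$ and $R_g$ are functions of $(x,y,\eps,\lambda)$ containing only
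monomials of weight at least three and two, respectively.  The class
$\Gclass_M$ consists of the folds with $\abs{D+2}\ge1/M$ for which $f$ and
$g$ are holomorphic and bounded by $M$ on the polydisc of radius $1/M$.
\end{definition}

Each compact class of \cite[Definition~2.1]{Lu} is contained in some
$\Gclass_M$.  By \cite[Proposition~2.4]{Lu}, every nondegenerately unfolded
analytic planar canard point takes the form \eqref{eq:fold} after an affine
change of variables and a constant rescaling of time.  Runge--Kutta methods
commute with these operations.

The critical curve $y=\phi(x,\lambda)$ is defined by $f(x,\phi,0,\lambda)=0$.
Its quadratic part is $x^2+Dx\lambda+D'\lambda^2$.  Following \cite{Lu}, write
\begin{equation}
 \label{eq:Xi}
 \phi(x,0)=x^2+F_3x^3+\cdots,\quad
 g(x,\phi(x,0),0,0)=x+G_2x^2+\cdots,\quad
 \Xi=F_3-2G_2.
\end{equation}

\subsection{Runge--Kutta maps and canard values}

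Let $\theta=(\Amat,b)$ be a real tableau with $\sum_ib_i=1$, and put
$c_i=\sum_ja_{ij}$.  Its one-step map is
\[
 Z_i=z+h\sum_ja_{ij}F(Z_j),\qquad
 \Phi_h(z)=z+h\sum_ib_iF(Z_i),
\]
on the branch of stages that continues $Z_i=z$ from $h=0$.  We write
$\theta\in\Theta_M$ if $\sum_i\abs{b_i}\le M$ and $\sum_j\abs{a_{ij}}\le M$
for all $i$.  The method has stage order at least $q$ if
$\sum_ja_{ij}c_j^{k-1}=c_i^k/k$ and $\sum_jb_jc_j^{k-1}=1/k$ for all $i$ and
all $k\le q$.

For $0<\varrho\le1$, define a fold $F_\varrho$ by
\begin{equation}
 \label{eq:scaling}
 f_\varrho=\varrho^{-2}f(\varrho x,\varrho^2y,\varrho^2\eps,\varrho\lambda),
 \qquad
 g_\varrho=\varrho^{-1}g(\varrho x,\varrho^2y,\varrho^2\eps,\varrho\lambda).
\end{equation}
The Schwarz lemma in $\varrho$ shows that this scaling preserves $\Gclass_M$.
The map $(x,y)\mapsto(\varrho x,\varrho^2y)$ carries the stage equations of
$F_\varrho$ at $(\eps/\varrho^2,\lambda/\varrho,\varrho h)$ to those of $F$ at
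$(\eps,\lambda,h)$.  For small steps the stages exist on a fixed polydisc, by
contraction.  For arbitrary $h$ they therefore exist on a neighbourhood of
weighted radius $c/(1+h)$.

Fix a tube constant $\Lambda\ge4$ and a small $\delta>0$.

\begin{definition}[Canard values]
 \label{def:canard}
A canard segment of width $\delta'$ is a finite orbit segment, of the flow or
of $\Phi_h$, at a parameter $\abs\lambda\le\delta'/(2+2\abs D)$, that starts in
$x\le-\delta'$, ends in $x\ge\delta'$, and stays in
\[
 \abs x\le2\delta',\qquad \abs{y-\phi(x,\lambda)}\le\Lambda\eps .
\]
Let $\cC(\eps,h)$ be the set of $\lambda$ for which $\Phi_h$ has a canard
segment of width $\delta/(1+h)$.  The value $h=0$ refers to the flow.
\end{definition}

This definition includes the thresholds of \cite{Lu}.  The invariant graphs
used there lie in an $\ord(\eps)$-tube and carry a positive drift
\cite[Definition~3.1 and Appendix~B]{Lu}.  At a zero of their splitting, the
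orbit of the meeting point contains a canard segment, once $\Lambda$ is large
and $\delta$ is small.  Our estimates hold for all canard values, so no choice
of slow manifolds is needed.

\subsection{Effective order and orbital order}

Let $\mathscr P$ be the ring of polynomials in the components of an
indeterminate planar field $F$ and their partial derivatives.  A
\emph{natural scalar} or \emph{natural field} of degree $n$ is an element of
$\mathscr P$ or $\mathscr P^2$ that is homogeneous of degree $n$ in $F$ and
equivariant under linear changes of coordinates.  Equivariance under
dilations forces each monomial of a natural field of degree $n$ to contain
exactly $n-1$ derivatives.  Such a field therefore vanishes wherever $F$ does.

Let $\cT_n$ be the real span of the rooted trees with $n$ vertices.  Their
elementary differentials are natural fields of degree $n$.  As a series in
$h$, the map $\Phi_h$ is the time-$h$ flow of a modified field
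$\widetilde F_h=F+\ord(h)$ whose $h^{n-1}$-coefficient lies in $\cT_n$
\cite[Chapter~IX]{HLW}.  We write $\chi^*G=(\chi')^{-1}G\circ\chi$.

\begin{definition}[Orbital order]
 \label{def:orbital}
The method has orbital order at least $p$ if there are natural fields $W_j$
and natural scalars $\rho_j$ of degree $j$, for $1\le j<p$, such that every
planar field satisfies
\begin{equation}
 \label{eq:orbital}
 \chi_h^*\widetilde F_h=\rho_hF+\ord(h^p),\qquad
 \chi_h=\id+\sum_jh^jW_j,\qquad \rho_h=1+\sum_jh^j\rho_j .
\end{equation}
We call $\chi_h$ a processor.
\end{definition}

Effective order at least $p$ means that \eqref{eq:orbital} holds as an
identity of tree series, with $W_j\in\cT_j$ and $\rho_h=1$.  Classical order
at least $p$ is the case $\chi_h=\id$ of this identity.

\section{Threshold laws and order conditions}
\label{sec:results}

\paragraph{The result in informal form.}
One formal series $\sum_kP_k(h)\eps^k$ describes all canard values, of the map
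for $h>0$ and of the flow for $h=0$.  The shift has coefficients
\[
 S_k(h)=P_k(h)-P_k(0).
\]
The lowest power of $h$ in this series is the orbital order of the method.
The lowest power of $\eps$ is bounded below by \eqref{eq:exponent}.

\subsection{Arbitrary canard values}

\begin{theorem}[Complete threshold law]
 \label{thm:expansion}
For each fold and tableau there are real polynomials $P_k$, $k\ge1$, with
$\deg P_k\le2k-1$ and $P_k(0)$ independent of the tableau, with the following
properties.  Given $M$, there is $\delta_0>0$ such that, for all $\Lambda\ge4$
and $0<\delta\le\delta_0$, there are $C,c,\sigma_0>0$ for which the statements
below hold whenever
\[
 F\in\Gclass_M,\qquad\theta\in\Theta_M,\qquad h\ge0,\qquad
 0<\sigma=(1+h)^2\eps\le\sigma_0 .
\]
\begin{enumerate}[label=\textup{(\alph*)}]
\item The set $\cC(\eps,h)$ contains an interval of length
$\ee^{-C/\sigma}/(1+h)$.
\item One has $\abs{P_k(h)}\le(Ck)^k(1+h)^{2k-1}$.  For every
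$\lambda\in\cC(\eps,h)$ and $1\le N\le c/\sigma$,
\[
 \Bigl|\lambda-\sum_{k<N}P_k(h)\eps^k\Bigr|
 \le\frac{(CN\sigma)^N+C\ee^{-c/\sigma}}{1+h}.
\]
\item Suppose that $h^p$ divides every $S_k$, as is always true for $p=1$.  For
each $N\ge1$ there is a constant $C_N$, uniform over the same classes, such
that all $\lambda_\rk\in\cC(\eps,h)$ and $\lambda_\fl\in\cC(\eps,0)$ satisfy
\begin{equation}
 \label{eq:law}
 \boxed{
 \Bigl|\lambda_\rk-\lambda_\fl-\sum_{k<N}S_k(h)\eps^k\Bigr|
 \le C_Nh^p(1+h)^{2N-1-p}\eps^N+\frac{C\ee^{-c/\sigma}}{1+h}.}
\end{equation}
\end{enumerate}
\end{theorem}

Taking $N$ to be a small multiple of $1/\sigma$ in (b) gives
\eqref{eq:headline}.  Part (a) shows that the exponential term is necessary.
It also explains the range of steps.  If $\sigma$ is held fixed, the spread of
the canard values is a fixed fraction of their size, so a sharply defined
threshold requires $\sigma\to0$.

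\subsection{The order conditions of the observable}

We say that a method has \emph{threshold order} at least $p$ if, for every
fold and every sufficiently small $\delta$, there are $C,c>0$ such that
\[
 \abs{\lambda_\rk-\lambda_\fl}\le C(h^p+\ee^{-c/\eps})
\]
for all small $h,\eps>0$ and all canard values of the map and the flow.

\begin{theorem}[Classification of threshold order]
 \label{thm:order}
For a consistent Runge--Kutta method and $p\ge1$, the following are
equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The method has threshold order at least $p$.
\item For every fold, $h^p$ divides every $S_k$.
\item The method has orbital order at least $p$.
\end{enumerate}
For $p\le6$ these conditions are equivalent to effective order at least $p$.
For each $p\ge7$ they hold for some method of effective order exactly six.
The threshold order of an $s$-stage method is at most $2s$, and at most $s$ if
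the method is explicit.
\end{theorem}

Thus threshold orders $1,\dots,6$ require $1,2,3,5,10,21$ conditions, against
$1,2,4,8,17,37$ for classical order.  The Gauss methods attain the bound $2s$.

\begin{theorem}[Optimal power of $\eps$]
 \label{thm:power}
Let $1\le q\le p$, and let $m=m(p,q)$ be given by \eqref{eq:exponent}.  If the
method has classical order at least $p$ and stage order at least $q$, then
$S_k=0$ for all $k<m$.  Hence, in the setting of
Theorem~\ref{thm:expansion},
\begin{equation}
 \label{eq:power}
 \boxed{
 \abs{\lambda_\rk-\lambda_\fl}
 \le Ch^p(1+h)^{2m-1-p}\eps^m+\frac{C\ee^{-c/\sigma}}{1+h}.}
\end{equation}
For every pair $(p,q)$ there are such a method and a polynomial fold for which
the coefficient of $h^p$ in $S_m$ is nonzero.
\end{theorem}

The first two coefficients give the sharp form of \eqref{eq:lu}.

\begin{corollary}[Methods of order one and two]
 \label{cor:two}
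Every consistent method has $S_1(h)=(b^T\cvec-\frac12)h/(D+2)$.  For a method
of order at least two,
\[
 \lambda_\rk-\lambda_\fl
 =K_\theta h^2\eps^2+\ord\bigl(h^2(1+h)^3\eps^3\bigr)+\ord(\ee^{-c/\sigma}),
 \qquad K_\theta=-\frac{3\beta_\theta\,\Xi}{4(D+2)}.
\]
If also $\beta_\theta=0$, the shift is
$\ord(h^3(1+h)^2\eps^3)+\ord(\ee^{-c/\sigma})$.
\end{corollary}

\subsection{Matched canards}

When $h$ is bounded below, the exponential term in \eqref{eq:law} is absorbed
by the algebraic one.  For small $h$ it is removed by matching end points.

\begin{theorem}[The law without an exponential term]
 \label{thm:matched}
Let $F\in\Gclass_M$, let $\theta\in\Theta_M$ have threshold order at least $p$
with processor $\chi_h$, and let $3\delta\le\delta_0$ and $N\ge2$.  There are
$h_0,\eps_N,C_N,c>0$, depending only on $M,\Lambda,\delta,N,p$ and the
processor, such that the following holds for $0<h\le h_0$ and
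$0<\eps\le\eps_N$.

Let $\Gamma$ be a canard segment of the flow, of width $3\delta$ and with
parameter $\lambda_\fl$, along which $\dot x\ge\eps/\Lambda$.  Such segments
exist.  Consider any canard segment of $\Phi_h$ of width $\delta/(1+h)$, with
parameter $\lambda_\rk$.  Let $\mathfrak m$ be the sum of the vertical
distances from its end points to $\chi_h(\Gamma)$, where $\chi_h$ is formed at
$\lambda_\fl$.  Then
\begin{equation}
 \label{eq:matched}
 \Bigl|\lambda_\rk-\lambda_\fl-\sum_{k<N}S_k(h)\eps^k\Bigr|
 \le C_N\bigl(h^p\eps^N+\mathfrak m\,\ee^{-c/\eps}\bigr).
\end{equation}
Moreover, some $\lambda_\rk\in\cC(\eps,h)$ satisfies \eqref{eq:matched} with
the last term deleted.
\end{theorem}

\subsection{Proof architecture}

The analytic part has two steps.  An iteration produces a single graph, across
both branches of the fold, that is invariant up to an exponentially small
residual.  A summation with positive weights then shows that every canard value
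is close to the parameter of this graph.  Large steps reduce to small ones by
\eqref{eq:scaling}.

The remaining questions concern the formal series.  Its first variation under
a perturbation of the field is a Gaussian integral $\cM$.  We show that $\cM$
vanishes for all folds only on infinitesimal changes of coordinates and time,
which gives Theorem~\ref{thm:order}.  Evaluating $\cM$ on a family with
explicit canards gives the sharpness in Theorem~\ref{thm:power}.

\section{Almost invariant graphs and the location of canard values}
\label{sec:graphs}

\subsection{The divided map}

In this subsection and the next two, $\abs h\le2h_0$ with $h_0$ small, and all
constants are uniform over $\Gclass_M$ and $\Theta_M$.  Write
$\Phi_h=\id+h(\bar f,\eps\bar g)$.  When $\eps=0$ and $y=\phi(x,\lambda)$, all
stages equal the input, so $\bar f=0$ and $\bar g=g$.  In the coordinate $v$
defined by $y=\phi(x,\lambda)-\eps v$, the map is therefore
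\begin{equation}
 \label{eq:divided}
 \begin{gathered}
 x^+=x+h\eps\cA,\qquad v^+=v+h\cB,\\
 \cA=\bar f/\eps,\qquad
 \cB=\cA\int_0^1\phi_x(x+th\eps\cA,\lambda)\dd t-\bar g .
 \end{gathered}
\end{equation}
The functions $\cA$ and $\cB$ are holomorphic in $(x,v,\eps,\lambda,h)$ for
bounded $v$ and small $\eps$.  At $h=0$ they give the flow, $\dot x=\eps\cA$
and $\dot v=\cB$.  At $\eps=0$,
\begin{equation}
 \label{eq:layer}
 \cA=a_0+a_1v,\qquad \cB=\phi_x\cA-g(x,\phi,0,\lambda),
\end{equation}
where $a_0$ and $a_1$ are functions of $(x,\lambda,h)$ with values $0$ and $1$
at the origin.  At $v=1/2$ and $x=\eps=\lambda=h=0$ this gives $\cA=1/2$ and
$\cB_\lambda=\varpi:=(D+2)/2$.  Fix $0<\eta\le1/8$ so that
\begin{equation}
 \label{eq:signs}
 \tfrac14\le\cA\le1,\qquad\tfrac12\le a_1\le2,\qquad
 \tfrac12\le\cB_\lambda/\varpi\le2
\end{equation}
when $x,v-\frac12,\eps,\lambda,h$ are real and of modulus at most $2\eta$.

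The residual of a graph $v=\psi(x)$ at the parameter $\lambda$ is
\begin{equation}
 \label{eq:residual}
 \cR(\psi,\lambda)=\cB-\eps\cA\int_0^1\psi'(x+th\eps\cA)\dd t,
\end{equation}
with $\cA$ and $\cB$ evaluated on the graph.  Thus $h\cR=v^+-\psi(x^+)$, and
$\cR=0$ expresses invariance, also when $h=0$.

\subsection{The formal solution}

The next proof is an iteration with loss of domain, in the manner of Neishtadt
\cite{Neishtadt}.

\begin{lemma}[Almost invariant graphs]
 \label{lem:graphs}
There are $\xi,h_0,C>0$ and a unique formal solution
\[
 \hat\psi=\sum_{k\ge0}\psi_k(x,h)\eps^k,\qquad
 \hat\lambda=\sum_{k\ge1}P_k(h)\eps^k
\]
of $\cR=0$ whose coefficients are holomorphic for $\abs x<\xi$,
$\abs h<2h_0$.  It satisfies $\abs{P_k}\le(Ck)^k$ and
$\abs{\psi_0-\frac12}\le\eta/2$.  For $N\ge1$ and $0<\eps\le1/(CN)$ there is a
pair $(\psi,\lambda_*)$, holomorphic on the same domain and real for real
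arguments, with $\abs{\psi-\frac12}\le\eta$, $\abs{\lambda_*}\le\eta$ and
\[
 \abs{\cR(\psi,\lambda_*)}
 +\Bigl|\lambda_*-\sum_{k<N}P_k(h)\eps^k\Bigr|\le(CN\eps)^N .
\]
\end{lemma}

\begin{proof}
At $\eps=\lambda=0$, equation \eqref{eq:layer} forces
$\psi_0=(g/\phi_x-a_0)/a_1$.  The singularity at $x=0$ is removable, and
$\psi_0(0,0)=1/2$.  Choose $\xi,h_0\le\eta$ so that
$\abs{\psi_0-\frac12}\le\eta/2$ for $\abs x\le2\xi$ and $\abs h\le2h_0$.

For $U=(\omega,\lambda)$ put $\norm U_s=\sup_{\abs x<s}\abs\omega+\abs\lambda$,
and write $\cR(\psi_0+\omega,\lambda)=\cL U+\cN(U)$ with
\[
 \cL U=\phi_x(x,0)\,a_1(x,0,h)\,\omega+\cB_\lambda(x,\psi_0,0,0,h)\,\lambda .
\]
After reducing $\xi$ and $h_0$, the first coefficient is $x$ times a function
bounded away from zero, and the second is bounded away from zero.  To invert
$\cL$, determine $\lambda$ at $x=0$ and then divide by $x$.  By the maximum
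principle, $\cL^{-1}$ is bounded uniformly for $\xi\le s\le2\xi$.  Taylor's
formula for $\cB$ and Cauchy's estimate for $\psi'$ give
\[
 \norm{\cL^{-1}\cN(U)}_{s-d}\le C_0\bigl(\norm U_s^2+\abs\eps/d\bigr)
\]
whenever $\norm U_s\le\eta/2$, $C_0\abs\eps\le d$ and $\xi\le s-d<s\le2\xi$.

Set $U_0=0$ and $U_{j+1}=-\cL^{-1}\cN(U_j)$.  Choose $\eta_1\le\eta/2$ with
$C_0\eta_1\le1/2$, and put $c_1=\xi\eta_1/(2C_0)$.  With $d=\xi/N$, induction
gives
\[
 \norm{U_j}_{2\xi-jd}\le\eta_1\qquad(j\le N,\ \abs\eps\le c_1/N).
\]
The iterates are holomorphic in $(x,h,\eps)$ and vanish at $\eps=0$.  If two
such elements agree modulo $\eps^j$, their images under $\cN$ agree modulo
$\eps^{j+1}$.  Hence $U_j-U_{j-1}=\ord(\eps^j)$, and the Taylor coefficients
stabilize to a formal solution.  It is unique because $\cL$ is injective.

Cauchy's estimate for $U_N$ gives $\abs{P_N}\le(N/c_1)^N$.  Take
$(\psi-\psi_0,\lambda_*)=U_{N-1}$.  Its residual $\cL(U_{N-1}-U_N)$ is bounded
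for $\abs\eps\le c_1/N$ and vanishes to order $N$ at $\eps=0$.  The Schwarz
lemma bounds this residual, and Cauchy's estimate bounds the Taylor remainder
of $\lambda_*$.
\end{proof}

\subsection{Comparison with actual orbits}

\begin{lemma}[Comparison and shadowing]
 \label{lem:compare}
Let $\delta'\le\xi/5$ be small, let $0\le h\le h_0$, and let $\eps>0$ be small.
Let $\psi$ be a real $C^1$ function on $\abs x\le5\delta'/2$ with
$\abs{\psi-\frac12}\le\eta$ and $\abs{\psi'}\le C_1$, and let
$\abs{\lambda_*}\le\eta$.  Put
$\varkappa=\sup_{\abs x\le2\delta'}\abs{\cR(\psi,\lambda_*)}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every canard segment of width $\delta'$ satisfies
\[
 \abs{\lambda-\lambda_*}\le C\varkappa
 +C\ee^{-c/\eps}(\abs{d_{\rm in}}+\abs{d_{\rm out}}),
\]
where $d_{\rm in}$ and $d_{\rm out}$ are the values of $v-\psi(x)$ at its ends.
\item If $\abs{\lambda_*}\le C_1\eps$ and $\varkappa\le C_1\eps^2$, there is a
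canard segment of width $\delta'$ with $\abs{\lambda-\lambda_*}\le C\varkappa$,
along which $\cA\ge1/4$.  Every parameter within $\ee^{-C/\eps}$ of $\lambda$
also has a canard segment of this width.
\end{enumerate}
The constants depend on $M,\Lambda,C_1$ and a positive lower bound for
$\delta'$.
\end{lemma}

\begin{proof}
We treat $h>0$.  For the flow, replace the recurrences by differential
equations and $h\sum$ by an integral over time.

Along an orbit $(x_j,v_j)_{0\le j\le n}$ put $d_j=v_j-\psi(x_j)$.  Then
$d_{j+1}=d_j+hE(x_j,v_j,\lambda)$, where
\[
 E(x,v,\lambda)=\cB-h^{-1}\{\psi(x+h\eps\cA)-\psi(x)\}.
\]
We have $E_v=a_1\phi_x+\ord(\eps)$ and $E_\lambda=\cB_\lambda+\ord(\eps)$.
Move $v_j$ to $\psi(x_j)$, and then move $\lambda$ to $\lambda_*$.  The mean
value theorem and \eqref{eq:signs} give
\begin{equation}
 \label{eq:recurrence}
 \begin{gathered}
 d_{j+1}=(1+hm_j)d_j+h\{l_j(\lambda-\lambda_*)+R_j\},\\
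 m_j=a_1\phi_x(x_j,\lambda)+\ord(\eps),\qquad
 \tfrac13\le l_j/\varpi\le3,\qquad\abs{R_j}\le\varkappa .
 \end{gathered}
\end{equation}
For small $\delta'$ and $\eps$ we have $\abs{m_j}\le1$.  Moreover, $\phi_x$ is
increasing in $x$, and $\pm\phi_x\ge\delta'/4$ for $\pm x\ge\delta'/2$, because
$\abs{D\lambda}\le\delta'/2$.

(a) Put $\omega_j=\prod_{i<j}(1+hm_i)^{-1}>0$.  Then
\begin{equation}
 \label{eq:green}
 \omega_nd_n-\omega_0d_0
 =h\sum_{j<n}\omega_{j+1}\{l_j(\lambda-\lambda_*)+R_j\}.
\end{equation}
Each step changes $x$ by at most $Ch\eps$.  For $jh\le c/\eps$ we thus have
$x_j\le-\delta'/2$ and $x_{n-j}\ge\delta'/2$, and consequently
$\omega_j\ge\omega_0\ee^{cjh}$ and $\omega_{n-j}\ge\omega_n\ee^{cjh}$.  With a
smaller $c$,
\[
 h\sum_{j<n}\omega_{j+1}\ge\ee^{c/\eps}\max(\omega_0,\omega_n).
\]
Divide \eqref{eq:green} by this sum.  Since the $l_j$ have one sign, (a)
follows.

(b) Let $\Pi$ be the nearest-point projection onto $[-\eta,\eta]$.  Start at
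$x_0=-3\delta'/2$, $d_0=0$, and iterate the equations for $(x_j,d_j)$ with
$\cA$ and $E$ evaluated at $v=\psi(x_j)+\Pi d_j$.  Each step increases $x$ by
an amount between $h\eps/4$ and $h\eps$.  Stop at the first $n$ with
$x_n\ge3\delta'/2$, so that $nh\le C/\eps$.  Equation \eqref{eq:recurrence}
still holds, with $m_j$ multiplied by a number in $[0,1]$.

For $\lambda=\lambda_*\pm3\varkappa/\varpi$ the forcing has one sign, so
$\pm d_j\ge0$ for all $j$.  The height at $x=3\delta'/2$ of the polygon through
the points $(x_j,d_j)$ is continuous in $\lambda$.  It therefore vanishes at
some intermediate $\lambda$.  There $d_{n-1}d_n\le0$, and
\eqref{eq:recurrence} gives $\abs{d_n}\le Ch\varkappa$.

To the left of the zero of $\phi_x$ the multipliers are at most $1+Ch\eps$.  To
its right they are at least $1-Ch\eps$.  Iterate \eqref{eq:recurrence} forward
from $d_0$ in the first region, and backward from $d_n$ in the second.  This
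gives $\abs{d_j}\le C\varkappa/\eps=\ord(\eps)$ for all $j$.  The projection is
thus inactive, and we have found an orbit of $\Phi_h$.  It is a canard segment.

Finally, \eqref{eq:divided} has Lipschitz constant $1+Ch$ in $(x,v)$ and $Ch$
in $\lambda$.  As $nh\le C/\eps$, a change of $\lambda$ by at most
$\ee^{-C'/\eps}$ moves the segment by at most $\eps$ when $C'$ is large.  It
remains a canard segment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
At $h=0$ the residual does not involve the tableau, so neither does $P_k(0)$.
By \eqref{eq:scaling} and uniqueness of the formal solution,
\begin{equation}
 \label{eq:P-scaling}
 P_k^F(h)=\varrho^{1-2k}P_k^{F_\varrho}(\varrho h)
\end{equation}
for small $h$.  The right side is holomorphic for $\abs h<2h_0/\varrho$, so
$P_k$ is entire.  The choice $\varrho=h_0/(1+\abs h)$ gives
$\abs{P_k(h)}\le(Ck)^k(1+\abs h)^{2k-1}$ for all complex $h$.  By Liouville's
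theorem, $P_k$ is a polynomial of degree at most $2k-1$.

For $h\ge0$, the same scaling gives a problem with step less than $h_0$,
singular parameter $\sigma/h_0^2$ and width $\delta'=\delta/h_0$.  It leaves
$v$ and $\Lambda$ unchanged.  Apply Lemma~\ref{lem:compare}(b) to the formal
solution truncated after the $\eps^1$ term.  Apply Lemma~\ref{lem:compare}(a)
to the pair of Lemma~\ref{lem:graphs}, for which $\psi'$ is bounded by Cauchy's
estimate.  Scaling back by \eqref{eq:P-scaling} proves (a) and (b).

For (c), the Schwarz lemma on the disc of radius $1+h$ gives
\[
 \abs{S_k(h)}\eps^k\le h^p(1+h)^{-p-1}(Ck\sigma)^k .
\]
Let $N_*=\lfloor c_*/\sigma\rfloor$ with $c_*$ small.  Apply (b) with $N_*$ to
the map and to the flow.  The shift then differs from
$\sum_{k<N_*}S_k\eps^k$ by at most $C\ee^{-c/\sigma}/(1+h)$.  For $k<N_*$ the
successive ratios of $(Ck\sigma)^k$ are at most $1/2$, so the terms with
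$N\le k<N_*$ obey the bound in \eqref{eq:law}.  If $N>N_*$, then
$\sigma>c_*/N$, and the terms with $N_*\le k<N$ obey it after $C_N$ is
enlarged.
\end{proof}

\section{The Gaussian response at all orders}
\label{sec:response}

\subsection{Formal canards in inner variables}

Put $r=\sqrt\eps$, $x=rX$, $y=r^2Y$, $\lambda=r\ell$ and $H=hr$, and let $t$ be
the fast time multiplied by $r$.  The field becomes
\[
 V=(r^{-2}f,r^{-1}g)\in\R[X,Y,\ell][[r]]^2,\qquad
 V|_{r=0}=V^0=(X^2-Y+DX\ell+D'\ell^2,\ X-\ell).
\]
The map becomes the Runge--Kutta map of $V$ with step $H$.

\begin{lemma}[Formal canards]
 \label{lem:formal}
Let $\mathbf s$ be a finite list of formal parameters, and let
$U\in\R[X,Y,\ell][[\mathbf s]]^2$ equal $V^0$ at $\mathbf s=0$.  There is a
unique pair $u\in\R[X][[\mathbf s]]$, $\ell_U\in\R[[\mathbf s]]$, equal to
$(X^2-\frac12,0)$ at $\mathbf s=0$, such that $U$ is tangent to $Y=u(X)$ at
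$\ell=\ell_U$.  Uniqueness also holds modulo a power of any one parameter.
\end{lemma}

\begin{proof}
The linearization of $U_2-u'U_1$ at $\mathbf s=0$ is
\[
 (\omega,\ell)\longmapsto2X\omega-\tfrac12\omega'-(1+2DX^2)\ell .
\]
The operator $\omega\mapsto2X\omega-\omega'/2$ raises degrees by one.  It is
injective, and its range consists of the polynomials of mean zero for the
weight $\ee^{-2X^2}$.  The mean of $1+2DX^2$ is $\varpi\ne0$.  The
linearization is therefore bijective, and the coefficients are determined
recursively.
\end{proof}

By uniqueness, $\ell_U$ does not change when $U$ is pulled back by a formal map
equal to the identity at $\mathbf s=0$.  Nor does it change when $U$ is
multiplied by a formal function equal to one at $\mathbf s=0$.

Apply the lemma to the modified field $\widetilde V_H$, with
$\mathbf s=(r,H)$, and write its parameter as $\sum\ell_{ab}r^aH^b$.  A formal
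graph is invariant under the map exactly when $\widetilde V_H$ is tangent to
it.  Indeed, composition with the map is the exponential of the derivation
$H\widetilde V_H$, and this derivation is its logarithm, so the two preserve
the same ideals.  The solution in Lemma~\ref{lem:graphs} gives the invariant
graph $Y=r^{-2}\phi(rX,\hat\lambda)-\hat\psi(rX)$ in $\R[X][[r,h]]$.
Uniqueness with $\mathbf s=(r,h)$ now yields
\begin{equation}
 \label{eq:dictionary}
 P_k(h)=\sum_{a+b=2k-1}\ell_{ab}h^b,\qquad
 \ell_{ab}=0\quad\text{for $a+b$ even}.
\end{equation}

\subsection{The response functional}

Let $z(t)$, with components in $\R[t][[r]]$, be the canard of $V$ parametrized
by time, with $X(0)=0$.  Put $z_k=\mathrm d^kz/\mathrm dt^k$.  Along this orbit
and at $\ell=\ell_V$, set
\[
 \tau=\operatorname{div}V,\qquad
 w=\exp\Bigl(-\int_0^t\tau\Bigr),\qquad
 \avg P=\frac{\int_\R Pw\dd t}{\int_\R w\dd t}.
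\]
At $r=0$,
\begin{equation}
 \label{eq:canonical}
 z=\Bigl(\frac t2,\frac{t^2}4-\frac12\Bigr),\qquad
 V=\frac12(1,t),\qquad
 V'=\begin{pmatrix}t&-1\\1&0\end{pmatrix},\qquad w=\ee^{-t^2/2}.
\end{equation}
Integrals are taken coefficient by coefficient.  Each integrand is a polynomial
times a Gaussian, so integration by parts produces no boundary terms.  With
$\wedge$ denoting the determinant, define
\begin{equation}
 \label{eq:M}
 \cM(G)=\frac{\avg{V\wedge G}}{\avg{\partial_\ell V\wedge V}},\qquad
 \avg{\partial_\ell V\wedge V}=\frac{D+2}4+\ord(r).
\end{equation}

For a field $W$ built from $F$, let $\sD W$ be its derivative along $F$, and put
\[
 \sJ W=F'W,\qquad\sK=\sJ-\sD,\qquad\sB W=(\sD\sJ-\sJ\sD)W=F''(F,W).
\]
The same notation is used with $V$ in place of $F$.  Pulling back
$F+\ord(h)$ by $\id+h^jW$ adds $h^j\sK W+\ord(h^{j+1})$.  In the plane,
\begin{equation}
 \label{eq:wedge}
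 F\wedge\sK W=-(\sD-\operatorname{div}F)(F\wedge W).
\end{equation}
Since $\dot w=-\tau w$, it follows that
\begin{equation}
 \label{eq:easy-kernel}
 \cM(\sK W+\rho V)=0
\end{equation}
for all vectors $W$ and scalars $\rho$ along the canard with coefficients in
$\R[t]$.

\begin{lemma}[Response of the threshold]
 \label{lem:response}
Let $1\le j\le p$, and let $U\in\R[X,Y,\ell][[r,H]]^2$.  Suppose that
$U-V=\ord(H^j)$, and that $U-V=\ord(H^p)$ along $z$ at $\ell=\ell_V$.  Then
\[
 \ell_U-\ell_V=\cM(U-V)+\ord(H^{p+j}).
\]
\end{lemma}

\begin{proof}
By uniqueness modulo $H^p$, the parametrized canard of $U$ is $z+\zeta$, where
$\zeta$ and $\ell_U-\ell_V$ are $\ord(H^p)$.  Subtracting the two differential
equations gives
\[
 -\sK\zeta=(\ell_U-\ell_V)\partial_\ell V+(U-V)+\ord(H^{p+j}).
\]
Apply $\cM$, using \eqref{eq:easy-kernel} and $\cM(\partial_\ell V)=-1$.
\end{proof}

We also need the size of $z_k$.  In the slow time $T=rt$, the motion on the
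formal graph of Lemma~\ref{lem:graphs} at $h=0$ solves
$\mathrm dx/\mathrm dT=\cA$.  Hence $x$ and $y$ are power series in $(T,\eps)$,
and
\begin{equation}
 \label{eq:zk}
 z_k=\bigl(r^{k-1}\partial_T^kx,\ r^{k-2}\partial_T^ky\bigr)
 =r^{k-2}y_k\evec+\ord(r^{k-1})\qquad(k\ge2),
\end{equation}
where $\evec=(0,1)$ and $y_k$ is a constant.  At $\eps=0$, \eqref{eq:Xi} gives
$\mathrm dx/\mathrm dT=g/\phi_x=\frac12+\frac12(G_2-\frac32F_3)x+\cdots$.  Thus
$y=T^2/4-\Xi T^3/16+\cdots$, and
\begin{equation}
 \label{eq:y3}
 y_2=\tfrac12,\qquad y_3=-\tfrac38\Xi .
\end{equation}

\section{The kernel of the response and the order conditions}
\label{sec:kernel}

The converse of \eqref{eq:easy-kernel} is the main step in
Theorem~\ref{thm:order}.  Its proof adapts the classical principle that a
Lagrangian with vanishing variational derivative is a total derivative
\cite[Chapter~4]{Olver}.  Here we vary the normal expansion rate along the
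canard.

\begin{proposition}[Kernel of the response]
 \label{prop:kernel}
Let $G$ be a natural field of degree $n\ge2$.  If $\cM(G(V))=0$ for every fold,
then $G=\sK W+\rho F$ for a natural field $W$ and a natural scalar $\rho$, both
of degree $n-1$.
\end{proposition}

\begin{proof}
Put $P=F\wedge G\in\mathscr P$.

\emph{Step 1: folds with a prescribed canard.}  For polynomials
$u,\alpha_j,\beta_j,\gamma$ in $X$, put $\Upsilon=Y-u(X)$ and
\begin{equation}
 \label{eq:family}
 V_1=\sum_{j\ge0}\alpha_j\Upsilon^j,\qquad
 V_2=u'V_1+\alpha_0\gamma\Upsilon+\sum_{j\ge2}\beta_j\Upsilon^j-\ell .
\end{equation}
The curve $\Upsilon=0$ is invariant at $\ell=0$.  The field $V^0$ with
$D=D'=0$ corresponds to $u=X^2-\frac12$, $\alpha_0=\frac12$, $\alpha_1=-1$ and
$\gamma=4X$, the other polynomials being zero.  Add to these polynomials any
finite set of monomials $s_iX^{k_i}$ with independent formal coefficients.  We
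claim that $I(\mathbf s)=\int Pw\dd t$ vanishes.

Substitute $s_i=c_ir^{n_i}$ with $c_i\in\R$.  Choose $n_i$ of the same parity
as $k_i$ for monomials in $u$ and $\alpha_j$, and of the opposite parity for
monomials in $\beta_j$ and $\gamma$.  Then $V_1$ is even and $V_2$ is odd under
$(X,\ell,r)\mapsto-(X,\ell,r)$.  For large $n_i$, the functions $f=r^2V_1$ and
$g=rV_2$ are therefore polynomials in $(x,y,\eps,\lambda)$ of the form
\eqref{eq:fold}.  By hypothesis, $I$ vanishes after this substitution for all
$c_i$.  Each weighted homogeneous part of $I$ is thus zero, which proves the
claim.

\emph{Step 2: a rational primitive.}  On $\Upsilon=0$ we have
$\dot X=\alpha_0$ and $\tau=\alpha_0'+\alpha_0\gamma$.  Changing the variable
of integration to $X$ turns $I=0$ into
\begin{equation}
 \label{eq:null}
 \int_\R\widehat P\,\exp\Bigl(-\int_0^X\gamma\Bigr)\dd X=0,\qquad
 \widehat P=P/\alpha_0^2 .
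\end{equation}
Here $\widehat P$ is a fixed polynomial in $\alpha_0^{-1}$, in
$u',\alpha_j,\beta_j,\gamma$, and in their derivatives.  Define
\[
 \nabla=\frac{\mathrm d}{\mathrm dX}-\gamma,\qquad
 \widehat Q=-\sum_{k\ge0}(-\nabla)^k
 \frac{\partial\widehat P}{\partial\gamma^{(k)}} .
\]
Let $\varphi$ be a polynomial with $\varphi(0)=0$.  Differentiate
\eqref{eq:null} in the direction that adds $\varphi'$ to $\gamma$, and
integrate by parts.  The result is
\[
 \int_\R\varphi\,(\widehat P-\nabla\widehat Q)
 \exp\Bigl(-\int_0^X\gamma\Bigr)\dd X=0 .
\]
By \eqref{eq:null} this also holds for constant $\varphi$.  A polynomial that is
orthogonal to all polynomials for a Gaussian weight is zero.  Applying this to
each coefficient in $\mathbf s$ gives $\widehat P=\nabla\widehat Q$ on the
family.  The finitely many derivatives involved in this identity can be
perturbed independently at $X=0$.  It is therefore an identity of differential
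polynomials.

Any smooth field with $F_1\ne0$ has a Taylor expansion \eqref{eq:family}, with
$\ell=0$, about a given orbit.  The data are $u'=F_2/F_1$,
$\alpha_j=\partial_y^jF_1/j!$, and similar expressions for $\beta_j$ and
$\gamma$, while $\mathrm d/\mathrm dX=F_1^{-1}\sD$.  Hence
$Q=\alpha_0\widehat Q$ belongs to $\mathscr P[F_1^{-1}]$, and
\begin{equation}
 \label{eq:primitive}
 (\sD-\operatorname{div}F)Q=\alpha_0^2\nabla\widehat Q=P .
\end{equation}

\emph{Step 3: the primitive is a polynomial.}  Suppose that $Q=Q_0/F_1^k$ with
$k\ge1$ and $F_1\nmid Q_0$.  Multiply \eqref{eq:primitive} by $F_1^{k+1}$ and
reduce modulo $F_1$.  This gives $kQ_0F_2\,\partial_yF_1\equiv0$, which is
impossible because $F_1$ is prime in $\mathscr P$.  Thus $Q\in\mathscr P$.

The polynomial $P$ has degree $n+1$ and contains $n-1$ derivatives.  The
operator $\sD-\operatorname{div}F$ raises both counts by one.  Passing to a
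homogeneous part, we may assume that $Q$ has degree $n$ and contains $n-2$
derivatives.  Every monomial of $Q$ then has a factor $F_1$ or $F_2$, so
$Q=-F\wedge W$ for some $W\in\mathscr P^2$.  By \eqref{eq:wedge},
$F\wedge(G-\sK W)=0$.  Since $F_1$ and $F_2$ are coprime, $G-\sK W=\rho F$ with
$\rho\in\mathscr P$.

Finally, with degrees and derivative counts fixed, $(W,\rho)\mapsto\sK W+\rho F$
is an equivariant linear map between finite-dimensional rational
representations of $\mathrm{GL}_2$.  These are completely reducible.  The
invariant element $G$ of the image therefore has an invariant preimage.
\end{proof}

The comparison with effective order uses the following fact, proved in
Appendix~\ref{app:trees}.

\begin{lemma}[Trees in the kernel]
 \label{lem:trees}
The operator $\sK$ is injective on $\cT_n$ for $n\ge2$.  If $2\le n\le6$ and
$G\in\cT_n$ equals $\sK W+\rho F$ on planar fields, with $W$ and $\rho$
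natural, then $G\in\sK\cT_{n-1}$.  There is an element
$G_*\in\cT_7\setminus\sK\cT_6$ that equals $\rho_*F$ on planar fields, for a
natural scalar $\rho_*$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Statement (ii) implies (i) by \eqref{eq:law}.  Suppose that (ii) fails for some
fold.  Let $j<p$ be the lowest power of $h$ occurring in any $S_k$, and let $k$
be the first index at which it occurs.  Use \eqref{eq:law} with $j$ in place of
$p$, with $N=k+1$, and with $h=\eps^{k+1}$.  The shift is then asymptotic to a
nonzero multiple of $h^j\eps^k$.  Since $h^p\le h^j\eps^{k+1}$, statement (i)
fails.

By \eqref{eq:dictionary}, (ii) says that
$\ell_{\widetilde V_H}=\ell_V+\ord(H^p)$ for every fold.  This follows from
(iii) by the two invariances noted after Lemma~\ref{lem:formal}.

Conversely, assume (ii).  Suppose that $1\le j<p$ and that we have found
$\chi_h$ and $\rho_h$ with
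\[
 \chi_h^*\widetilde F_h=\rho_hF+h^jG+\ord(h^{j+1}).
\]
For $j=1$ we can take $\chi_h=\id$ and $\rho_h=1$.  The field $G$ is natural of
degree $j+1$.  Apply Lemma~\ref{lem:response} to
$U=\rho_H^{-1}\chi_H^*\widetilde V_H$.  It shows that $\cM(G(V))=0$ for every
fold, so $G=\sK W+\rho F$ by Proposition~\ref{prop:kernel}.  Replace $\chi_h$
by $\chi_h\circ(\id-h^jW)$ and $\rho_h$ by $\rho_h+h^j\rho$.  This removes the
term $h^jG$.  Induction, followed by truncation modulo $h^p$, gives (iii).

If $p\le6$, Lemma~\ref{lem:trees} lets us take $W\in\cT_j$ and $\rho=0$ at every
step.  The induction then stays within tree series and proves effective order
$p$.  The opposite implication is immediate from the definitions.

Let $p\ge7$.  Any real values on a finite set of rooted trees are the
elementary weights of some Runge--Kutta method \cite[Theorem~317A]{Butcher}.
Hence there is a method with $\widetilde F_h=F+h^6G_*+\ord(h^p)$.  It satisfies
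(iii) with $\chi_h=\id$ and $\rho_h=1+h^6\rho_*$, and it has classical order
six.  Suppose that it has effective order seven.  Composing the processor with
the exact flow over a multiple of $h$, we may assume $W_1=0$.  Injectivity of
$\sK$ then gives $W_2=\dots=W_5=0$ in turn, and finally $G_*=-\sK W_6$.  This
contradicts Lemma~\ref{lem:trees}.

For the last assertion, let $R$ be the stability function.  Apply
\eqref{eq:orbital} to $F=(x,2y)$ and compare the eigenvalues at the origin.
This gives $\log R(2h)=2\log R(h)+\ord(h^{p+1})$, and so
$R(h)=\ee^h+\ord(h^{p+1})$.  The numerator and denominator of $R$ have degree
at most $s$, and $R$ is a polynomial for an explicit method.  The order bound
for Pad\'e approximation of the exponential gives $p\le2s$ and $p\le s$,
respectively.
\end{proof}

\section{Stage order and the power of $\eps$}
\label{sec:powers}

\subsection{The upper bound}

Let the method have classical order at least $p$ and stage order at least $q$.
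By Theorem~\ref{thm:order}, $\ell_{ab}=0$ for $1\le b<p$.

Start one step at $z(t)$, and put $E_i=Z_i-z(t+c_iH)$.  Then
\begin{equation}
 \label{eq:stage-error}
 E_i=\sum_{k\ge2}H^k\mathbf d_{k,i}\,z_k
 +H\sum_ja_{ij}\bigl\{V(z(t+c_jH)+E_j)-V(z(t+c_jH))\bigr\},
\end{equation}
where $\mathbf d_k=\Amat\cvec^{k-1}/(k-1)!-\cvec^k/k!$ and powers are taken
componentwise.  The local error is given by the same formula, with the row $b$
and the node $1$.  Stage order $q$ removes the terms with $k\le q$.  By
\eqref{eq:zk}, the remaining $z_k$ are $\ord(r^{q-1})$.  The canard of the flow
is therefore invariant under the map modulo $r^{q-1}$.  By
Lemma~\ref{lem:formal}, $\ell_{ab}=0$ for $b\ge1$ and $a<q-1$.

A nonzero term of $S_k$ thus has $2k-1=a+b\ge p+q-1$.  This proves
$S_k=0$ for $k<m(p,q)$ when $p\ne q+2$.

When $p=q+2$, we must also show that $\ell_{q-1,p}=0$.  The stage errors are
$\ord(H^{q+1})$, so terms quadratic in them enter the local error at order
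$H^{2q+3}$ or higher.  By \eqref{eq:stage-error}, the leading local error, of
order $H^{q+3}$, is a linear combination of
\begin{equation}
 \label{eq:four}
 z_{q+3},\qquad\sJ z_{q+2},\qquad\sB z_{q+1},\qquad\sJ^2z_{q+1}.
\end{equation}
The first two are $\ord(r^q)$.  For the other two, use
$z_{q+1}=r^{q-1}y_{q+1}\evec+\ord(r^q)$.  At $r=0$, \eqref{eq:canonical} gives
$\sB\evec=0$ and
\begin{equation}
 \label{eq:hermite}
 \avg{V\wedge\sJ^2\evec}=\tfrac12\avg{t^2-1}=0 .
\end{equation}
This is the Hermite cancellation that appears for $q=1$ in \cite{Lu}.  Hence
$\cM$ is $\ord(r^q)$ on all four vectors, and $\ell_{q-1,p}=0$ by
Lemma~\ref{lem:response}.  Estimate \eqref{eq:power} is now \eqref{eq:law} with
$N=m$.

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The $H$-coefficient of $\widetilde V_H$ is $(b^T\cvec-\frac12)z_2$, and
$\cM(z_2)=1/(D+2)+\ord(r)$.  This gives $S_1$.

For a method of order two, $S_2=\ell_{12}h^2+\ell_{03}h^3$.  The
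$H^2$-coefficient of $\widetilde V_H$ is $\alpha V''(V,V)+\beta_\theta\sJ z_2$
for a constant $\alpha$, and this equals
$\beta_\theta z_3+(\beta_\theta-\alpha)\sK z_2$.  Pulling back by
$\id+(\alpha-\beta_\theta)H^2\sJ V$ gives
\[
 U=V+\beta_\theta H^2z_3+H^3G+\ord(H^4),\qquad G\in\cT_4,
\]
where $z_3$ stands for the field $\sD^2V$.  By \eqref{eq:M}, \eqref{eq:zk} and
\eqref{eq:y3}, $\cM(z_3)=-3\Xi r/(4(D+2))+\ord(r^2)$.  Hence
$\ell_{12}=K_\theta$.

For the field $V^0$, the vector $z_3$ vanishes along the canard.
Lemma~\ref{lem:response} with $j=2$ and $p=3$ then gives
$\ell_{03}=\cM(G)|_{r=0}$.  The vectors \eqref{eq:four} with $q=1$ span
$\cT_4$, so $\ell_{03}=0$.  Now use \eqref{eq:law} with $N=3$ and $p=2$.  If
$\beta_\theta=0$, the displayed field shows that we may take $p=3$.
\end{proof}

\subsection{Methods and folds that attain the bound}

Put $n=p-q$.  We first construct a method of stage order at least $q$ with
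local error $h^{p+1}\sJ^nz_{q+1}+\ord(h^{p+2})$.

Take a collocation method with $s=p+2$ distinct nodes and $c_s=1$.  Its stages
$Z_i$ are exact up to $\ord(h^{p+3})$.  Choose $\omega_i$ such that
$\sum_i\omega_ic_i^k$ is zero for $0\le k<q$ and equals $q!$ for $k=q$.  Append
the stages
\[
 \widehat Z_0=Z_s+h\sum_i\omega_iF(Z_i),\qquad
 \widehat Z_{j+1}=Z_s+h\{F(\widehat Z_j)-F(Z_s)\},
\]
and take $\widehat Z_n$ as the output.  Each new stage has node one and
satisfies the conditions for stage order $q$.  By induction,
$\widehat Z_j-Z_s=h^{q+1+j}\sJ^jz_{q+1}+\ord(h^{q+2+j})$, as required.

Let $a=2m(p,q)-1-p$.  Thus $a=q$ if $n$ is odd, $a=q+1$ if $n=2$, and $a=q-1$
otherwise.  By Lemma~\ref{lem:response} and \eqref{eq:dictionary}, it suffices
to find a fold for which $\cM(\sJ^nz_{q+1})$ has a nonzero $r^a$-coefficient.

Consider the folds
\begin{equation}
 \label{eq:lienard}
 f=\phi(x)-y,\qquad g=\tfrac12\phi'(x)-\lambda .
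\end{equation}
They have the canard $y=\phi(x)-\eps/2$ at $\lambda=0$, on which $X=t/2$.  If
$a=0$, take $\phi=x^2$, so that $\tau=t$.  If $a\ge1$, take
$\phi=x^2+2^{a+1}x^{a+2}/(a+2)$, so that $\tau=t+r^at^{a+1}$.  Along the canard,
\[
 V=\tfrac12(1,\tau),\qquad
 V'=\begin{pmatrix}\tau&-1\\\dot\tau&0\end{pmatrix},\qquad
 z_{q+1}=\tfrac12\tau^{(q)}\evec .
\]
Define
\[
 \Omega_n(\tau,\Delta)=\sum_{0\le k\le n/2}(-1)^k\binom{n-k}k\tau^{n-2k}\Delta^k,
\]
so that $\Omega_{n+1}=\tau\Omega_n-\Delta\Omega_{n-1}$.  The Cayley--Hamilton
theorem gives $V\wedge\sJ^n\evec=\frac12\Omega_n(\tau,\dot\tau)$, and hence
\begin{equation}
 \label{eq:sharp}
 2\cM(\sJ^nz_{q+1})=\avg{\tau^{(q)}\Omega_n(\tau,\dot\tau)} .
\end{equation}

Let $\mathbb E$ denote the standard Gaussian mean in $t$.  For even $n$, put
\[
 \mathfrak e_n=\mathbb E\,\Omega_n(t,1)=\sum_k(-1)^k\binom{n-k}k(n-2k-1)!! .
\]
The ratio of the moduli of terms $k+1$ and $k$ is $(n-2k)/((k+1)(n-k))$.  It
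equals one for $k=0$ and is smaller afterwards.  Thus $\mathfrak e_0=1$,
$\mathfrak e_2=0$, and $\mathfrak e_n>0$ for even $n\ge4$.

Suppose first that $q\ge2$.  Then $\tau^{(q)}$ is a positive multiple of
$r^at^{a+1-q}$.  The $r^a$-coefficient of \eqref{eq:sharp} is therefore a
positive multiple of
\[
 \mathbb E[t^{a+1-q}\Omega_n(t,1)]=
 \begin{cases}
  \mathfrak e_{n+1}+\mathfrak e_{n-1},&n\text{ odd},\\
  2,&n=2,\\
  \mathfrak e_n,&\text{otherwise}.
 \end{cases}
\]
This is positive in each case.

Now let $q=1$.  For even $n\ne2$, the value of \eqref{eq:sharp} is
$\mathfrak e_n>0$.  For $n=2$ we have $\Omega_2(\tau,\dot\tau)w=\ddot w$, and
two integrations by parts give $\avg{\tau^{(3)}}=6r^2$.  For odd $n$, insert
$\tau=t+rt^2$ and $w=\exp(-t^2/2-rt^3/3)$.  The constant term of
\eqref{eq:sharp} vanishes, and the $r$-coefficient is
\[
 \frac23\sum_k(-1)^k\binom{n-k}k(n-2k)!!\,(n+k+2).
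\]
The ratio of successive moduli is
\[
 \frac{(n-2k-1)(n+k+3)}{(k+1)(n-k)(n+k+2)}<1,
\]
so the sum is positive.  This completes the proof of
Theorem~\ref{thm:power}.\qed

\section{Matched canards and the step-first limit}
\label{sec:matched}

We construct a comparison graph whose residual is $\ord(h^p\eps^N)$.  It takes
its low-order Taylor coefficients in $h$ from the processed flow canard, and
the rest from the formal solution.

\begin{proof}[Proof of Theorem~\ref{thm:matched}]
Let $(\psi^{<n},\lambda^{<n})$ be the formal solution truncated before
$\eps^n$.  Its residual is holomorphic in $(x,h,\eps)$, and so it is
$\ord(\eps^n)$ together with its derivatives in $h$.  Segments $\Gamma$ exist by
Lemma~\ref{lem:compare}(b).

\emph{Step 1: the flow canard.}  Over $\abs x\le3\delta$, the segment $\Gamma$
is a graph $v=\Psi_0(x)$ on which $\cA\ge1/\Lambda$.  Set $h=0$ in this step.
Theorem~\ref{thm:expansion} gives $\lambda_\fl-\lambda^{<n}=\ord(\eps^n)$.  By
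the continuous form of \eqref{eq:recurrence}, the difference
$d=\Psi_0-\psi^{<n}$ satisfies
\[
 \eps\cA\,d'=\{a_1\phi_x+\ord(\eps)\}d+\ord(\eps^n).
\]
Integrate from both ends towards the zero of $\phi_x$.  In these directions the
propagator is bounded, and it is exponentially small once a fixed distance from
the end has been covered.  Hence $d=\ord(\eps^{n-1})$ on $\abs x\le14\delta/5$.

The equation $\Psi_0'=\cB/(\eps\cA)$ gives $\Psi_0^{(j)}=\ord(\eps^{-j})$.  Now
use the interpolation inequality
$\norm d_{C^j}^2\le C\norm d_{C^0}\norm d_{C^{2j}}$.  Since $n$ is arbitrary,
$\Psi_0$ has the asymptotic expansion $\hat\psi|_{h=0}$ in every $C^j$ norm on
this interval.

\emph{Step 2: the processed canard.}  Along this part of $\Gamma$, the field $F$
is $\ord(\eps)$ in every $C^j$ norm.  So is $\chi_h-\id$, since natural fields
vanish with $F$.  Thus $\chi_h(\Gamma)$ is a graph $v=\Psi(x,h)$ over
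$\abs x\le5\delta/2$, where $v$ is formed at $\lambda_\fl$.  By Taylor's formula
and the inverse function theorem, $\Psi$ has an asymptotic expansion
$\widehat\Psi$ in powers of $\eps$, in every $C^j$ norm in $(x,h)$.

By \eqref{eq:orbital}, $\Phi_h\circ\chi_h=\chi_h\circ\varphi_h+\ord(h^{p+1})$,
where $\varphi_h$ is the time-$h$ flow of $\rho_hF$.  This flow moves points
along $\Gamma$.  Hence $\cR(\Psi,\lambda_\fl)$ vanishes to order $p$ at $h=0$,
for each $\eps$.

The expansion of $\lambda_\fl$ equals $\hat\lambda$ modulo $h^p$, by
Theorem~\ref{thm:order}.  So $\widehat\Psi$ and $\hat\psi$ solve the same formal
equation modulo $h^p$.  At each order in $\eps$, the new coefficient enters this
equation multiplied by $a_1\phi_x(x,0)$, which is nonzero for $x\ne0$.  By
induction and continuity, $\widehat\Psi=\hat\psi$ modulo $h^p$.

\emph{Step 3: the comparison pair.}  Let $\mathsf T$ denote the Taylor
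polynomial in $h$ of degree $p-1$, and set
\[
 \psi=\psi^{<N}+\mathsf T(\Psi-\psi^{<N}),\qquad
 \lambda_*=\lambda_\fl+\sum_{k<N}S_k(h)\eps^k .
\]
By Step 2, this pair differs from $(\psi^{<N},\lambda^{<N})$ by $\ord(\eps^N)$
in $C^{p+1}$.  Hence $\partial_h^p\cR(\psi,\lambda_*)=\ord(\eps^N)$.  The pair
also agrees with $(\Psi,\lambda_\fl)$ up to $\ord(h^p)$ in $C^1$, uniformly in
$\eps$, so its residual vanishes to order $p$ at $h=0$.  Taylor's formula gives
$\varkappa=\ord(h^p\eps^N)$.

Lemma~\ref{lem:compare}(b) now proves the last assertion of the theorem.  For an
arbitrary segment,
\[
 \abs{d_{\rm in}}+\abs{d_{\rm out}}
 \le C\eps^{-1}\bigl(\mathfrak m+\abs{\lambda_\rk-\lambda_*}+h^p\bigr).
\]
Insert this in Lemma~\ref{lem:compare}(a) and absorb the term
$\abs{\lambda_\rk-\lambda_*}$.  This gives \eqref{eq:matched}.
\end{proof}

\begin{remark}[Fold-matched rules]
Consider a rule in the sense of \cite[Definition~3.4]{Lu} whose collars lie in
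$\abs x\le\delta_0$.  With $p=2$ and $\chi_h=\id$, it gives
$\mathfrak m\le C(h^2+\abs{\lambda_\rk-\lambda_\fl})$, so the last term of
\eqref{eq:matched} can be absorbed.  The fixed-$\eps$ coefficient of $h^2$ in
\cite[Theorem~3.5]{Lu} is therefore $K_\theta\eps^2+\ord(\eps^3)$.  When
$\beta_\theta=0$, it is smaller than every power of $\eps$.  In that case the
last assertion of Theorem~\ref{thm:matched}, with $p=3$, gives canard values
that converge with order three at fixed $\eps$.
\end{remark}

\section{Consequences and examples}
\label{sec:applications}

\subsection{Two explicit cases}

For Euler's method applied to $\dot x=x^2-y$, $\dot y=\eps(x-\lambda)$,
Corollary~\ref{cor:two} gives $S_1=-h/4$.  This can be checked directly.  The
parabola $y=x^2-\eps/2$ is invariant under the map exactly when
$\lambda=-h\eps/4$.  (The value stated in \cite[Proposition~3.1]{EG}
corresponds to $-h\eps/2$ in our units.)

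The van der Pol system $\dot x=y-x^3/3+x$, $\dot y=\eps(a-x)$ takes the form
\eqref{eq:fold} in the variables $1-x$, $y+2/3$ and $\lambda=1-a$, with $D=0$
and $\Xi=-1/3$.  For every method of order at least two,
\[
 a_\rk-a_\fl=-\frac{\beta_\theta}8h^2\eps^2
 +\ord\bigl(h^2(1+h)^3\eps^3\bigr)+\ord(\ee^{-c/\sigma}).
\]

\subsection{Global thresholds}

Theorem~\ref{thm:expansion} places no condition on an orbit outside the fold
neighbourhood.  Suppose that a global matching condition selects a parameter
for the flow and one for the map, and that both selected orbits contain canard
segments.  The two parameters then obey \eqref{eq:law}.  For such thresholds,
the outer contribution allowed for in \cite[Remark~8.3]{Lu} can change the
shift only by an exponentially small amount.  The existence of such global
orbits is a separate question.  In particular, an explicit method with a large
step may be unstable outside the window $\abs x\le2\delta/(1+h)$.

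\subsection{Standard methods}

Table~\ref{tab:methods} lists the shifts for bounded $h$.  In all rows but the
last, the stability function has the same order as the method.  The threshold
order then equals the classical order, by the last paragraph of the proof of
Theorem~\ref{thm:order}.

\begin{table}[ht]
 \centering
 \small
 \caption{Threshold orders and bounds for the algebraic part of the shift.}
 \label{tab:methods}
 \begin{tabular}{lcccc}
  \toprule
  Method&Order&Stage order&Threshold order&Bound\\
  \midrule
  Euler&1&1&1&$h\eps$\\
  Heun, midpoint rules&2&1&2&$h^2\eps^2$\\
  Trapezoidal rule&2&2&2&$h^2\eps^2$\\
  Kutta RK3&3&1&3&$h^3\eps^3$\\
  Classical RK4&4&1&4&$h^4\eps^4$\\
  Gauss, two stages&4&2&4&$h^4\eps^4$\\
  Radau IIA, three stages&5&3&5&$h^5\eps^5$\\
  Gauss, three stages&6&3&6&$h^6\eps^5$\\
  Two-stage method of \cite{Lu}, $\beta_\theta=0$&2&1&4&$h^4\eps^3$\\
  \bottomrule
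 \end{tabular}
\end{table}

The method in the last row is self-adjoint, so its modified field is even in
$h$.  So is the processor in the proof of Corollary~\ref{cor:two}.  The
threshold order is therefore four, which is the maximum for two stages.  The
bound follows from $\deg S_k\le2k-1$.

The entry for RK4 is better than the class exponent $m(4,1)=3$.  It is proved
in Appendix~\ref{app:rk4}.

\begin{proposition}[The classical fourth-order method]
 \label{prop:rk4}
For classical RK4, $S_1=S_2=S_3=0$ for every fold.  For some polynomial fold the
coefficient of $h^4$ in $S_4$ is nonzero.
\end{proposition}

\section{Conclusion and outlook}
\label{sec:conclusion}

The canard threshold of a Runge--Kutta map is described, to the full accuracy
with which it is defined, by one series in $\eps$ with polynomial coefficients
in $h$.  Across all folds, this series detects exactly the part of the
numerical error that cannot be removed by changing coordinates and time.  The
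cancellation of the bushy tree in \cite{Lu} is the first effect of a coordinate
change.  Through order six, coordinate changes by tree series explain every
cancellation.  From order seven on, the planar structure supplies further ones.

Two quantitative questions are not settled here.  The exponent $m(p,q)$ is
optimal for each class, but we have no closed formula for the exponent of an
individual tableau.  We have also not identified the optimal constant in the
exponential term.  Beyond the plane, the identity behind the order-seven
example is no longer available.  It would be interesting to know whether
canard thresholds with arbitrarily many fast variables detect effective order
at every order.

\appendix

\section{Trees of order at most seven}
\label{app:trees}

This appendix proves Lemma~\ref{lem:trees}.  We write $z_k=\sD^{k-1}F$.

\subsection{A decomposition of the tree space}

On trees, $\sJ$ adds a new root, and $\sD$ is the sum over all ways of attaching
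a leaf.  Let $\cU_n$ be the span of the trees whose root has at least two
children, none of them a leaf.  We claim that, for $n\ge3$, the operator $\sK$
is injective on $\cT_{n-1}$ and
\begin{equation}
 \label{eq:decomposition}
 \cT_n=\sK\cT_{n-1}\oplus\sJ\cT_{n-1}\oplus\cU_n .
\end{equation}
For a tree $T$ with $n-1$ vertices, let $T^+$ be obtained by attaching a leaf to
its root.  Then $\sK T+T^+$ is a combination of trees with no more leaves at the
root than $T$ has.  The map $T\mapsto T^+$ is a bijection onto the trees with a
leaf at the root, and the remaining trees span $\sJ\cT_{n-1}\oplus\cU_n$.  The
claim follows by triangularity.

In particular, distinct words in $\sJ$ and $\sK$ applied to $z_2$ are linearly
independent.  Also $\cU_3=\cU_4=0$, the space $\cU_5$ is spanned by
$F''(z_2,z_2)$, and $\cU_6$ is spanned by $F''(z_2,\sJ z_2)$ and
$F''(z_2,\sK z_2)$.

\subsection{Orders two to six}

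Along a planar orbit with $z_1\wedge z_2\ne0$, write $(\alpha,\beta)$ for the
vector $\alpha z_1+\beta z_2$, and let $[G]$ denote the second component of $G$.
Let $\tau$ and $\Delta$ be the trace and determinant of $F'$.  Define functions
$s,e,\mu_k,\nu_k$ by
\[
 z_3=(e-\Delta,\ \tau-s),\qquad
 F^{(k)}(z_2,\dots,z_2)=(\nu_k,\mu_k)\quad(k\ge2).
\]
Since $F'z_1=z_2$, we have $F'z_2=(-\Delta,\tau)$, and
\begin{equation}
 \label{eq:frame}
 \sJ(\alpha,\beta)=(-\Delta\beta,\ \alpha+\tau\beta),\qquad
 \sK(\alpha,\beta)=(-e\beta-\dot\alpha,\ s\beta-\dot\beta).
\end{equation}

Any finite number of the functions $\tau,\Delta,s,e,\mu_k,\nu_k$ can be
prescribed freely on a short interval.  One solves the linear equation for
$z_3$ and then defines $F(z(t)+\zeta z_2(t))$ as a polynomial in $\zeta$.
Moreover, the components of a natural field are differential polynomials in
these functions.  Indeed, by equivariance they are polynomials in the components
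of the tensors $F^{(k)}$.  A component of $F^{(k)}$ with an argument $z_1$ is
obtained by differentiating components of $F^{(k-1)}$ along the orbit.

If $G=\sK W+\rho F$, then $[G]=s\beta-\dot\beta$ with $\beta=[W]$, so
$[G]\exp(-\int s)$ is a total derivative.  For each of the free functions
$\xi\ne s$, its variational derivative therefore vanishes:
\[
 \sE_\xi[G]:=\sum_{k\ge0}\Bigl(s-\frac{\mathrm d}{\mathrm dt}\Bigr)^k
 \frac{\partial[G]}{\partial\xi^{(k)}}=0 .
\]

For $n=2$, we have $[z_2]=1$, whereas $s\beta-\dot\beta$ has no constant term.
So $G=0$.  For $3\le n\le6$, by \eqref{eq:decomposition}, it suffices to show
that no nonzero $G\in\sJ\cT_{n-1}\oplus\cU_n$ passes all these tests.

The basis elements that are not words are detected by $\mu_2$ and $\nu_2$, which
occur in no word.  For $n=5$, $[F''(z_2,z_2)]=\mu_2$.  For $n=6$, the second
components of $\sJ F''(z_2,z_2)$, $F''(z_2,\sJ z_2)$ and $F''(z_2,\sK z_2)$ are
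$\nu_2+\tau\mu_2$, $\tau\mu_2$ and $s\mu_2$, up to terms free of $\mu_2$ and
$\nu_2$.  The tests $\sE_{\nu_2}$ and $\sE_{\mu_2}$ force their coefficients to
vanish.

It remains to treat the words that begin with $\sJ$.  From \eqref{eq:frame},
\begin{align*}
 \sJ\sJ z_2&=(-\tau\Delta,\ \tau^2-\Delta),&
 \sJ\sK z_2&=(-s\Delta,\ \tau s-e),\\
 \sK\sJ z_2&=(\dot\Delta-e\tau,\ s\tau-\dot\tau),&
 \sK\sK z_2&=(\dot e-es,\ s^2-\dot s).
\end{align*}
For longer words, substitute these into
\[
 [\sJ(\alpha,\beta)]=\alpha+\tau\beta,\quad
 [\sJ\sJ(\alpha,\beta)]=\tau\alpha+(\tau^2-\Delta)\beta,\quad
 [\sJ\sK(\alpha,\beta)]\equiv-s\alpha+(\dot\tau-e)\beta,
\]
where $\equiv$ ignores terms of the form $sR-\dot R$.  The results are as
follows.
\[
 \begin{array}{clcc}
  \toprule
  n&\text{word}&\sE_\Delta&\sE_e\\
  \midrule
  3&\sJ&0&0\\
  \midrule
  4&\sJ\sJ&-1&0\\
   &\sJ\sK&0&-1\\
  \midrule
  5&\sJ\sJ\sJ&-2\tau&0\\
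   &\sJ\sJ\sK&-s&-\tau\\
   &\sJ\sK\sJ&s&-\tau\\
   &\sJ\sK\sK&0&0\\
  \midrule
  6&\sJ\sJ\sJ\sJ&2\Delta-3\tau^2&0\\
   &\sJ\sJ\sJ\sK&e-2\tau s&\Delta-\tau^2\\
   &\sJ\sJ\sK\sJ&0&-\tau^2\\
   &\sJ\sJ\sK\sK&\dot s-s^2&-\dot\tau\\
   &\sJ\sK\sJ\sJ&e+\tau s-\dot\tau&\Delta-\tau^2\\
   &\sJ\sK\sJ\sK&s^2&2e-\tau s-\dot\tau\\
   &\sJ\sK\sK\sJ&\dot s-s^2&\dot\tau\\
   &\sJ\sK\sK\sK&0&2\dot s-s^2\\
  \bottomrule
 \end{array}
\]
For $n\le5$, the nonzero rows of each order are linearly independent.  The two
zero rows have $\sE_\tau=1$ and $\sE_\tau=s^2-\dot s$, respectively.

For $n=6$, let $k_1,\dots,k_8$ be the coefficients of a vanishing combination of
the rows.  In the column $\sE_\Delta$, the monomials
$\Delta,\dot\tau,e,\dot s,s^2$ give, in turn, $k_1=0$, $k_5=0$, $k_2=0$,
$k_4+k_7=0$ and $k_6=0$.  In the column $\sE_e$, the monomials
$\tau^2,\dot\tau,\dot s$ then give $k_3=0$, $k_4=k_7$ and $k_8=0$.  All
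coefficients vanish.

\subsection{Order seven}

Since $\sB=\sJ\sK-\sK\sJ$, the commutator $\sC=\sJ\sB-\sB\sJ$ equals
$\sJ\sJ\sK-2\sJ\sK\sJ+\sK\sJ\sJ$.  Put
\[
 G_*=\sC^2F\in\cT_7 .
\]
In the plane, $\sC$ acts as the commutator of the matrices $F'$ and
$F''(F,\cdot)$.  This is a traceless $2\times2$ matrix, so
$G_*=-(\det\sC)F$.  On the other hand, $\sK F=0$ and $\sJ F=z_2$ give
\[
 G_*\equiv(\sJ\sJ\sK-2\sJ\sK\sJ)(\sK\sJ-2\sJ\sK)z_2\pmod{\sK\cT_6}.
\]
The right side is a nonzero combination of four distinct words beginning with
$\sJ$.  By \eqref{eq:decomposition}, $G_*\notin\sK\cT_6$.\qed

\section{The classical fourth-order method}
\label{app:rk4}

We prove Proposition~\ref{prop:rk4}.  By \eqref{eq:dictionary}, we must show
that $\ell_{14}=\ell_{05}=0$ for all folds, and that $\ell_{34}\ne0$ for some
fold.  Let the local error be $H^5L_5+H^6L_6+\ord(H^7)$.  The modified field is
then
\[
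 V+H^4L_5+H^5\{L_6-\tfrac12(\sJ+\sD)L_5\}+\ord(H^6).
\]
By Lemma~\ref{lem:response} with $j=p=4$, and by \eqref{eq:easy-kernel}, its
parameter is
\begin{equation}
 \label{eq:rk4-parameter}
 \ell_V+H^4\cM(L_5)+H^5\cM(L_6-\sJ L_5)+\ord(H^6).
\end{equation}

The stage defects in \eqref{eq:stage-error} are
\[
 \mathbf d_2=\tfrac18(0,-1,1,0),\quad
 \mathbf d_3=\tfrac1{48}(0,-1,2,-2),\quad
 \mathbf d_4=\tfrac1{384}(0,-1,3,-8).
\]
Expanding that equation with $b=\frac16(1,2,2,1)$ gives
\[
 L_5=\tfrac1{2880}z_5-\tfrac1{576}\sJ z_4
 +(\sJ^2-\sB)\bigl(\tfrac1{288}z_3-\tfrac1{96}\sJ z_2\bigr)
 +\tfrac1{192}V''(z_2,z_2).
\]
Since $\sJ^2-\sB=\sJ\sD+\sK\sJ$ and $\sJ z_4=z_5+\sK z_4$,
\begin{equation}
 \label{eq:rk4-response}
 \cM(L_5)=\tfrac1{480}\cM(z_5)-\tfrac1{96}\cM(\sJ\sD\sJ z_2)
 +\tfrac1{192}\cM(V''(z_2,z_2)).
\end{equation}
By \eqref{eq:zk}, $z_5=\ord(r^3)$ and $V''(z_2,z_2)=\ord(r^2)$.  Also
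$\sJ z_2=(\pi_1,r\pi_2)$, where $\pi_1$ and $\pi_2$ are power series in
$(T,\eps)$.  As $\sD=r\partial_T$, the vector $\sD\sJ z_2$ is a constant
multiple of $r(1,0)$, up to $\ord(r^2)$.  At $r=0$ we have $(1,0)=-\sJ\evec$, so
\eqref{eq:hermite} shows that \eqref{eq:rk4-response} is $\ord(r^2)$.  Hence
$\ell_{14}=0$.

For $\ell_{05}$, take $r=0$ and start on the parabola
$\Upsilon:=Y-X^2+\frac12=0$.  The field is $(\frac12-\Upsilon,X)$, and the
values of $\Upsilon$ at the stages are $\Upsilon_1=0$ and
\begin{align*}
 \Upsilon_2&=-\tfrac1{16}H^2,\\
 \Upsilon_3&=\tfrac1{16}H^2-\tfrac1{16}XH^3-\tfrac1{64}H^4+\ord(H^6),\\
 \Upsilon_4&=\tfrac18XH^3+(\tfrac3{32}-\tfrac18X^2)H^4-\tfrac3{32}XH^5+\ord(H^6).
\end{align*}
The local error is
$-\frac H6(2\Upsilon_2+2\Upsilon_3+\Upsilon_4,\ H\Upsilon_3-H^3/16)$.  With
$t=2X$ this gives $L_5=\frac1{192}(t^2-2,t)$ and $L_6=\frac1{384}(3t,1)$.
Therefore
\[
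 \avg{V\wedge L_6}=\tfrac1{768}\avg{1-3t^2}=-\tfrac1{384},\qquad
 \avg{V\wedge\sJ L_5}=\tfrac1{384}\avg{4t^2-t^4-2}=-\tfrac1{384}.
\]
By \eqref{eq:rk4-parameter}, $\ell_{05}=0$.

Finally, take the fold \eqref{eq:lienard} with $\tau=t+r^3t^4$.  Here
$V''(z_2,z_2)=0$, $V\wedge z_5=\frac14\tau^{(4)}$ and
$w\,V\wedge\sJ\sD\sJ z_2=\frac14\ddot\tau\ddot w$.  After two integrations by
parts, \eqref{eq:rk4-response} becomes
\[
 \cM(L_5)=\tfrac12\bigl(\tfrac1{480}-\tfrac1{96}\bigr)\avg{\tau^{(4)}}
 =-\tfrac1{10}r^3 .
\]
Thus $\ell_{34}=-1/10$.\qed

\end{document}
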